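\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\as}{\bar\alpha_S}

\begin{document}

\begin{center}
{\Large\bf QCD coherence and small $x$ jet rates\\[2mm] beyond leading logarithms}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The jet rates of the angular ordered (CCFM) gluon chain are known to equal those of BFKL at leading logarithmic order. We compute them beyond that order. When the exchanged transverse momentum is set by the hardest gluon emitted so far, their generating function is found in closed form in terms of parabolic cylinder functions. It holds for any number of jets, to all orders in $\as$ and with every power of $\omega\ln(Q/\mu_R)$ retained. It gives the exact size of the difference from BFKL at any $x$, and it extends to the joint distribution of hard and soft jets. For the hard chain we also bound the effect of restoring exact transverse momentum conservation. The relative change is ${\cal O}(\as^{3/2})$ when all logarithms are of order $\as^{-1/2}$, and ${\cal O}(\as+1/\ln(Q/\mu))$ when $\as\ln(1/x)$ is of order one.
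\end{abstract}

\section{Introduction}

Interference between soft gluons confines successive emissions to increasing angles. In deep inelastic scattering at small $x$ this is built into the CCFM equation~\cite{C}. The BFKL equation~\cite{BFKL} orders the emissions in energy only. The two agree on the leading logarithms of the structure function, and the question is how far they agree on the final state.

Let an on-shell gluon emit gluons of transverse momenta $\mathbf q_i$, with $q_i<Q$. After the $i$th emission the exchanged gluon keeps a fraction $z_i$ of its energy and has transverse momentum $\mathbf k_i=-\sum_{j\le i}\mathbf q_j$. Angular ordering requires $q_i>z_{i-1}q_{i-1}$, and $z_0q_0=\mu$ is the collinear cutoff. A gluon is counted as a jet if $q_i>\mu_R$. We write
\[
a=2\as=\frac{2C_A\alpha_S}{\pi},\quad Y=\ln\frac1x,\quad T=\ln\frac{Q}{\mu_R},\quad S=\ln\frac{\mu_R}{\mu},\quad L=T+S,
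\]
\[
t_i=\ln\frac{q_i}{\mu_R},\qquad K_i=\ln\frac{k_i}{\mu_R},\qquad y_i=\ln\frac1{z_i}.
\]
The coupling is fixed, $T>0$, and $S\ge0$ unless stated otherwise.

To count jets, give each gluon a weight $u(t)$, equal to $u$ for $t>0$ and to $1$ for $t<0$. In the moment variable $\omega$ conjugate to $Y$, the $r$-jet rate is the coefficient of $u^r$ in
\begin{equation}
F_\omega(u)=1+\sum_{n\ge1}\int\prod_{i=1}^n a\,dt_i\,\frac{d\phi_i}{2\pi}\,dy_i\,e^{-\omega y_i}\,u(t_i)\,\Delta_i\,
\Theta(t_i-t_{i-1}+y_{i-1})\,\Theta(T-t_i). \label{def}
\end{equation}
Here $t_0-y_0=-S$, and the non-Sudakov form factor is~\cite{C,M}
\begin{equation}
\Delta_i=\exp\Big[-a\int_0^{y_i}ds\,(K_i-t_i+s)_+\Big],\qquad f_+\equiv\max(f,0). \label{ff}
\end{equation}
For $k_i>q_i$ it equals $\exp[-\as\ln(1/z_i)\ln(k_i^2/z_iq_i^2)]$. The rates $F_r(Y)$ at fixed $x$ are defined by $F_\omega(u)=1+\sum_ru^r\int_0^\infty dY e^{-\omega Y}F_r(Y)$. We take $\omega>0$ and $0\le u\le1$, so that all terms are non-negative, and we abbreviate
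\[
b=a/\omega,\qquad v=1-u .
\]
We call (\ref{def}) the chain with {\em exact recoil}. The chain with {\em ordered recoil} has $K_i$ replaced by $\max_{j\le i}t_j$, as is usual in double logarithmic calculations.

Marchesini~\cite{M} found that coherence changes the contribution from a fixed total number of gluons. Forshaw and Sabio Vera~\cite{FS} showed that, through order $\as^3$, the change cancels in the resolved rates once terms suppressed by powers of $\omega T$ are dropped. Webber~\cite{W} extended this to all orders. In the same approximation he obtained, for both chains,
\begin{equation}
F_\omega(u)=e^{bS}\,(1+vbT)^{u/v}. \label{webber}
\end{equation}
Salam~\cite{S} included the soft ($z\to1$) emissions and extended the equivalence to all final state observables at leading single logarithmic order. Ewerz and Webber~\cite{EW} computed the jet rates to that accuracy.

Less is known about the terms that these calculations drop. Their effect on the structure function has been studied numerically~\cite{BMSS}. Salam~\cite{S} showed that powers of $\as T^2$ must be summed to connect the results of~\cite{FS} and~\cite{M}, and he summed them in the asymptotic one-gluon density. To our knowledge the jet rates themselves have not been obtained beyond leading logarithms.

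In this letter we evaluate (\ref{def}) with ordered recoil and no further approximation. The result is (\ref{main}). We then compare it with BFKL, add the soft emissions, and prove the bound (\ref{bound}), which carries the solution over to exact recoil.

\section{BFKL with ordered recoil}

We first recall how (\ref{webber}) arises, using the separation of emissions introduced in~\cite{S}. Regard $\tau_i=y_1+\dots+y_{i-1}$ as the time of the $i$th emission, so that the chain runs from $\tau=0$ to $\tau=Y$. Call an emission a {\em record} if its $t$ exceeds all earlier ones. Only records change $K$.

In the BFKL chain the angular constraint is replaced by $t_i>-S$, and $\Delta_i$ by $\exp[-ay_i(K_i+S)]$. Between two records, gluons are emitted in $-S<t<K$ at the total rate $a(K+S)$, and the form factor is the probability that none is emitted. These gluons therefore form a Poisson process of density $a$ in the $(\tau,t)$ plane.

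Let $h_K$ be the Laplace transform, in its duration, of the weight of a record-free stretch that follows a record at $K$. Summing over the records gives
\begin{equation}
F_\omega(u)=\sum_{m\ge0}\ \int\limits_{-S<K_1<\dots<K_m<T}\ \prod_{j=1}^m a\,u(K_j)\,h_{K_j}\,dK_j
=\exp\Big[a\int_{-S}^Tdt\,u(t)\,h_t\Big]. \label{rec}
\end{equation}
A BFKL stretch of duration $y$ has weight $e^{-avK_+y}$, and so
\begin{equation}
h_K^{\rm BFKL}=\frac1{\omega+avK_+}. \label{hB}
\end{equation}
Inserting this in (\ref{rec}) gives (\ref{webber}). At $u=1$ we have $F_\omega=e^{bL}$, i.e.
\begin{equation}
F_{\rm tot}(Y)\equiv\sum_rF_r(Y)=\sqrt{aL/Y}\;I_1\big(2\sqrt{aLY}\big). \label{tot}
\end{equation}

\section{Coherence with ordered recoil}

With coherence, an emission at time $\tau$ must lie above the threshold
\[
P(\tau)=t_i-(\tau-\tau_i),
\]
where $i$ is the latest emission. Since $P\le K$, a record always satisfies this constraint. It also resets $P$ to the new value of $K$, which erases the earlier history. Hence (\ref{rec}) still holds and only $h_K$ changes.

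Call $s=K-P\ge0$ the depth. Within a record-free stretch $s$ grows at unit speed. Emissions occur at the total rate $as$, and each moves the depth to a point distributed uniformly in $(0,s)$. The form factor (\ref{ff}) is again the probability of no emission. The rate is bounded on any finite time interval, so at $u=1$ a stretch has total weight one. In particular (\ref{tot}) is unchanged.

Let $h(s)$ be the Laplace transform of the weight of a stretch that starts at depth $s$. Then $h_K=h(0)$ and $0\le h\le1/\omega$. Separating the first emission gives
\[
h(s)=\int_s^\infty ds'\,e^{A(s)-A(s')}\Big[1+a\int_0^{s'}ds''\,u(K-s'')\,h(s'')\Big],\qquad A(s)=\omega s+\tfrac12as^2 .
\]
Thus $h$ has a continuous derivative,
\begin{equation}
h'(s)=(\omega+as)\,h(s)-1-a\int_0^sds'\,u(K-s')\,h(s'), \label{first}
\end{equation}
and for $s\ne K$
\begin{equation}
h''=(\omega+as)\,h'+a\,[1-u(K-s)]\,h. \label{second}
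\end{equation}

For $s>K_+$ the last term vanishes and $h'$ is a multiple of $e^{A(s)}$. Since $h$ is bounded, the multiple is zero. This is the cancellation of the coherence induced logarithms, to all orders and without expanding in $\omega$: the unresolved gluons reduce to a boundary condition.

For $K\le0$, setting $s=0$ in (\ref{first}) now gives $h_K=1/\omega$. For $K>0$, $h$ is proportional on $[0,K]$ to the solution of
\begin{equation}
\psi''=(\omega+as)\,\psi'+av\,\psi,\qquad\psi(K)=1,\quad\psi'(K)=0. \label{psi}
\end{equation}
Because $(e^{-A}\psi')'=av\,e^{-A}\psi$, this solution has $\psi\ge1$ on $[0,K]$. The normalisation is fixed by (\ref{first}) at $s=0$, which reads $\omega h(0)-h'(0)=1$. Therefore
\begin{equation}
h_K=\frac1{\omega+av\Lambda(K)},\qquad\Lambda(K)=-\frac{\psi'(0)}{av\,\psi(0)}, \label{hC}
\end{equation}
with $v=0$ understood as a limit. Comparing with (\ref{hB}), the whole effect of coherence is to replace the logarithm $K$ by $\Lambda(K)$.

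In the variable
\[
\xi_s=\frac{\omega+as}{\sqrt a},
\]
(\ref{psi}) is Hermite's equation of order $u-1$. It is solved by $e^{\xi^2/4}D_{u-1}(\pm\xi)$, where $D_\nu$ is the parabolic cylinder function. We need the standard relations~\cite{DLMF}
\begin{equation}
\frac{d}{d\xi}\big[e^{\xi^2/4}D_\nu(\xi)\big]=\nu\,e^{\xi^2/4}D_{\nu-1}(\xi),\qquad
D_{\nu+1}(\xi)=\xi D_\nu(\xi)-\nu D_{\nu-1}(\xi), \label{D}
\end{equation}
and the fact that $D_\nu$ is positive on the real axis for $\nu\le0$. By the first relation, the solution with $\psi'(K)=0$ is
\[
\psi(s)\propto e^{\xi_s^2/4}\big[D_{u-1}(\xi_s)D_{u-2}(-\xi_K)+D_{u-1}(-\xi_s)D_{u-2}(\xi_K)\big].
\]
The second relation evaluates $\omega\psi(0)-\psi'(0)$. Substituting in (\ref{rec}), we arrive at $F_\omega(u)=e^{bS}\,G_\omega(u,T)$, with
\begin{equation}
\boxed{\;\ln G_\omega=u\sqrt a\int_0^T\!dt\;
\frac{D_{u-1}(\xi_0)\,D_{u-2}(-\xi_t)+D_{u-1}(-\xi_0)\,D_{u-2}(\xi_t)}
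{D_{u}(\xi_0)\,D_{u-2}(-\xi_t)-D_{u}(-\xi_0)\,D_{u-2}(\xi_t)}\;} \label{main}
\end{equation}
This is our main result. It holds for all $\as,\omega,T>0$, and the dependence on the collinear cutoff factorises exactly.

\section{Jet rates beyond leading logarithms}

Expansions are most easily obtained from $\theta(s)=-\psi'(s)/[av\psi(s)]$. By (\ref{psi}),
\begin{equation}
\theta'=(\omega+as)\theta-1+av\theta^2,\qquad
\Lambda(K)=\theta(0)=\int_0^Kds\,e^{-A(s)}\big[1-av\,\theta^2(s)\big]. \label{ric}
\end{equation}
Shifting the origin of $s$ shows that $\theta(s)$ equals $\Lambda(K-s)$ with $\omega$ replaced by $\omega+as$. Hence
\begin{equation}
\frac{\partial\Lambda}{\partial t}-a\frac{\partial\Lambda}{\partial\omega}=1-\omega\Lambda-av\Lambda^2,\qquad\Lambda|_{t=0}=0,
\end{equation}
which generates all the coefficients of $\Lambda(t)$ recursively:
\begin{equation}
\Lambda=t-\frac{\omega t^2}2+\big[\omega^2-a(1+2v)\big]\frac{t^3}6-\omega\big[\omega^2-a(3+8v)\big]\frac{t^4}{24}+\dots \label{series}
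\end{equation}

The general term is proportional to $\omega^ia^jt^{i+2j+1}$, and at fixed $b$ it is of order $\omega^{i+j}$. The leading logarithms thus come from $\Lambda=t$, which is Webber's result. The next-to-leading ones come from $-\omega t^2/2-a(1+2v)t^3/6$. Integrating over $t$, with $p=vbT$, we find to all orders in $b$
\begin{align}
\ln G_\omega={}&\frac uv\ln(1+p)\nonumber\\
&+\frac{\omega u}{6bv^3}\Big[\frac{1+2v}2\,p^2-(2+v)\,p+3\ln(1+p)-\frac{up}{1+p}\Big]+{\cal O}(\omega^2). \label{nll}
\end{align}

Alternatively we may expand in the coupling at fixed $X=\omega T$. One iteration of (\ref{ric}) gives
\begin{align*}
\Lambda=\frac{1-e^{-\omega t}}\omega-\frac a{\omega^3}\Big[&1-\big(1+\omega t+\tfrac12\omega^2t^2\big)e^{-\omega t}\\
&+v\big(1-2\omega t\,e^{-\omega t}-e^{-2\omega t}\big)\Big]+{\cal O}(a^2),
\end{align*}
and so
\begin{equation}
\ln G_\omega=ubT-uv\,\frac{b^2}{\omega^2}\,e_1+uv\,\frac{b^3}{\omega^3}\,(e_3+2ve_2)+{\cal O}(a^4),
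\end{equation}
\[
e_1=X-1+e^{-X},\quad e_2=X-2+(2+X)e^{-X},\quad e_3=X-3+\big(3+2X+\tfrac12X^2\big)e^{-X}.
\]
This restores all the powers of $X$ omitted in~\cite{FS}. Dividing out $e^{bS}$ and keeping the first power,
\begin{align}
\mbox{1-jet}&=bT-(bT)^2\Big[\frac12-\frac X6\Big]+(bT)^3\Big[\frac13-\frac X8\Big]+\dots\\
\mbox{2-jet}&=(bT)^2\Big[1-\frac X6\Big]-(bT)^3\Big[\frac76-\frac{11X}{24}\Big]+\dots\\
\mbox{3-jet}&=(bT)^3\Big[1-\frac X3\Big]+\dots
\end{align}
At $X=0$ these are the rates of~\cite{FS}. The corrections sum to zero at each order, as (\ref{tot}) requires. The last one can be checked directly, since each of the two angular constraints removes a fraction $\omega\langle(t_i-t_{i+1})_+\rangle=X/6$ of the phase space.

The one-jet rate is simple to all orders. At $u=0$, (\ref{first}) becomes $h'=(\omega+as)h-1$ on $[0,K]$, with $h'(K)=0$, and so
\begin{equation}
\mbox{1-jet}=a\int_0^Tdt\,\Big[\frac{e^{-A(t)}}{\omega+at}+\int_0^tds\,e^{-A(s)}\Big].
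\end{equation}
The first term appears in~\cite{W}, where its exponential is then dropped as subleading. The second comes from chains that end before the threshold has fallen to $\mu_R$.

Now let $\mu_R\to0$ at fixed $L=\ln(Q/\mu)$, so that every gluon is counted. Equation (\ref{rec}) remains valid for $S<0$, and its whole range of integration moves to $t\to\infty$. There $D_{u-2}(\xi_t)/D_{u-2}(-\xi_t)\to0$. The $r$-gluon contributions of~\cite{M} are therefore generated by
\begin{equation}
\ln F_\omega(u)=L\,u\sqrt a\;\frac{D_{u-1}(\xi_0)}{D_u(\xi_0)}
=Lu\Big[b-v\,\frac{b^2}\omega+v(1+2v)\,\frac{b^3}{\omega^2}-\dots\Big]. \label{all}
\end{equation}
The expansion follows by iterating the second relation in (\ref{D}), and it reproduces the third order values of $F^{(1)}_\omega$, $F^{(2)}_\omega$ and $F^{(3)}_\omega$ given in~\cite{FS}. Thus (\ref{main}) contains the results of~\cite{M} and~\cite{W} as opposite limits. In this limit the gluons of a stretch are the maximal points of a random sample in a triangle, a counting problem studied in~\cite{BHLT}.

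Finally we compare the two chains at fixed $x$, using the construction of~\cite{S}. The records have the same weights in both. Given the records, draw a Poisson process of density $a$ below $K(\tau)$. The BFKL chain keeps every point with $t>-S$. The coherent chain scans the points in time, keeps one only if it lies above $P(\tau)$, and then resets $P$ to it. The coherent jets are thus a subset of the BFKL jets, and at every $x$
\begin{equation}
\sum_{r\ge m}F_r^{\rm coh}(Y)\le\sum_{r\ge m}F_r^{\rm BFKL}(Y)\qquad\mbox{for all }m. \label{dom}
\end{equation}

The sum over $m$ of the gaps in (\ref{dom}), divided by $F_{\rm tot}$, is the difference of the mean multiplicities. This one number therefore measures the distance between the two distributions. From (\ref{rec}), (\ref{hC}) and (\ref{ric}),
\[
\frac{\partial F_\omega}{\partial u}\Big|_{u=1}=e^{bL}\Big[bT+b^2\int_0^Tds\,(T-s)\,e^{-\omega s-\as s^2}\Big],
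\]
and for BFKL the last exponential is absent. The inverse transform of $e^{bL}/\omega^2$ is $B(Y)=\sqrt{Y/aL}\,I_1(2\sqrt{aLY})$, which we set to zero for $Y<0$. It follows that
\begin{equation}
\langle r\rangle_{\rm BFKL}-\langle r\rangle_{\rm coh}
=\frac{aY}L\int_0^Tds\,(T-s)\Big[1-e^{-\as s^2}\,\frac{B(Y-s)}{B(Y)}\Big]. \label{gap}
\end{equation}
The Gaussian is the one found in the asymptotic one-gluon density~\cite{S}.

Since $B$ is increasing, (\ref{gap}) is strictly positive. At fixed $\lambda=aLY$ and fixed $T/L$ it depends only on $T/Y$, and for $T\ll Y$ it behaves as
\[
\frac{aT^3}{6L}\Big[\sqrt\lambda\,\frac{I_0(2\sqrt\lambda)}{I_1(2\sqrt\lambda)}+\frac{\lambda T}{4L}\Big].
\]
In this double logarithmic limit the two distributions merge if and only if $\as T^2\to0$, and their distance is then of order $\as T^2$.

\section{Coherence with soft emissions}

The $1/(1-z)$ part of the splitting function can be included in the approximation of~\cite{S}, where $z$ is set to one for a soft gluon except in that pole. The soft gluons between hard emissions $i-1$ and $i$ are then independent. Their density is $a\,dt'\,dt$ in the region
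\[
t_{i-1}-y_{i-1}<t'<t_i,\qquad t<t',
\]
where $t'$ is the logarithm of the rescaled momentum $q/(1-z)$ in units of $\mu_R$. After the last hard emission we take the upper limit on $t'$ to be $T$. Each soft gluon has a smaller transverse momentum than the next hard one, so with ordered recoil the hard chain is unaffected~\cite{S}.

For a given hard chain, the number of resolved soft gluons is Poisson distributed. Adding up the areas with $t>0$, its mean is
\[
\frac a2\Big\{T^2+\sum_i\big[(t_i)_+^2-(t_i-y_i)_+^2\big]\Big\}=\as T^2+a\int_0^Yd\tau\,P(\tau)_+ .
\]
Give hard jets the weight $u$ and soft jets the weight $w>0$, with $u\le w\le1$. The coefficient $\omega+as$ in (\ref{first}) then gains the term $a(1-w)(K-s)_+$. Nothing changes for $s>K$, so $h'(K)=0$ as before. For $s<K$ we recover the problem already solved, with
\begin{equation}
\omega\to\omega+a(1-w)K,\qquad a\to aw,\qquad u\to u/w. \label{sub}
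\end{equation}
Let $\tilde\Lambda(K)$ be $\Lambda(K)$ after these replacements. The joint generating function is
\begin{equation}
\ln F_\omega(u,w)=bS-(1-w)\as T^2+\int_0^T\frac{au\,dt}{\omega+a(1-w)t+a(w-u)\tilde\Lambda(t)}. \label{joint}
\end{equation}
For $w=1$ this is (\ref{main}). For $w=u$ the function $\tilde\Lambda$ drops out, leaving (\ref{webber}) times the Poisson factor $e^{-v\as T^2}$. That case reproduces Salam's double logarithmic equivalence, together with the correction he found at the end of the chain.

\section{Coherence with exact recoil}

We return to the hard chain (\ref{def}) and bound the error made by ordering the recoil. With exact recoil an emission at $t$ sends $K$ to $K'+\delta$, where
\[
K'=\max(K,t),\qquad\delta=\ln|1+c|,\qquad c=e^{-|K-t|+i\phi}.
\]
Let $\langle\dots\rangle$ denote the azimuthal average. The Fourier series of $\delta$ gives $\langle\delta\rangle=0$ and $\langle\delta^2\rangle=\sum_{m\ge1}|c|^{2m}/2m^2$, so that $\int dt\,\langle\delta^2\rangle=\zeta(3)/2$. Similar averages were used for BFKL in~\cite{EW}.

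Put $\delta_-=\max(-\delta,0)$. We have $\int dt\,\langle\dots\rangle=\int_{|c|<1}d^2c/(\pi|c|^2)\dots$, and $\delta_-$ vanishes unless $\rho=|1+c|<1$. The average of $|c|^{-2}$ at fixed $\rho$ is $1/(1-\rho^2)$. Dropping the restriction $|c|<1$, we obtain
\begin{align}
\int dt\,\langle e^{\delta_-}-1\rangle&\le2\int_0^1\frac{d\rho}{1+\rho}=2\ln2\equiv\beta, \label{c1}\\
\int dt\,\langle\delta^2e^{\delta_-}\rangle&\le\frac{\zeta(3)}2+2\int_0^1\frac{\ln^2\!\rho\;d\rho}{1+\rho}=\frac{7\zeta(3)}2. \label{c2}
\end{align}

Let $O$ be any function of the $t_i$ and $y_i$ with $|O|\le1$. Define $H(y;K,P)$ as the sum, weighted by $O$, over all continuations of the chain for a time $y$, starting from given $K$ and threshold $P\le T$. We allow $K<P$ and $K>T$. In $H^{\rm ex}$ each emission sends $K$ to $K'+\delta$, and in $H^{\rm ord}$ it sends $K$ to $K'$. Both sums converge absolutely, because the $n$-emission term is at most $[ay(T-P+y)]^n/n!$.

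Our bounds use the functions
\[
W_j(\sigma,R)=\sum_{n\ge0}\frac{\sigma^{n+j}R^n}{n!\,(n+j)!}=\Big(\frac\sigma R\Big)^{j/2}I_j\big(2\sqrt{\sigma R}\big),\qquad j\ge0 .
\]
The series, together with $I_{j+1}\le I_j$, shows that
\begin{equation}
\partial_RW_j=W_{j+1},\qquad\partial_\sigma W_j\ge\int_0^RW_j\,dR',\qquad W_{j+1}\le W_j\ \mbox{ for }R\ge\sigma. \label{W}
\end{equation}
Unless indicated, the arguments are $\sigma=ay$ and $R=(T-K)_+$.

\medskip
We begin by showing that $H^{\rm ord}$ varies slowly with $K$. For any $K$ and $P$, the rate of emissions below $K$ is at most the virtual rate $a(K-P)_+$. A stretch with no emission above $K$ thus has total weight at most one. Summing over records, the total weight of all continuations is at most $W_0$.

Let $M(\tau)$ be the largest $t$ emitted in the continuation before time $\tau$, with $M=-\infty$ before the first emission. The variable $K$ enters $H^{\rm ord}$ only through the product of form factors, which is $e^{-a\Phi}$ with
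\[
\Phi(K)=\int_0^yd\tau\,\big(\max[K,M(\tau)]-P(\tau)\big)_+ .
\]
Two derivatives in $K$ bring down $a^2\Phi'^2-a\Phi''$, which has three parts.

(i) We have $0\le\Phi'\le\tau_*$, where $\tau_*$ is the time of the first emission above $K$, or $y$ if there is none. The continuations with $\tau_*>\tau$ have total weight at most $W_0(a(y-\tau),R)$. The term $a^2\Phi'^2$ therefore contributes at most
\[
2a^2\int_0^yd\tau\,\tau\,W_0(a(y-\tau),R)=2W_2 .
\]

(ii) The interval before the first emission contributes to $\Phi''$ the integral over $\tau$ of a delta function of $K-P+\tau$, which is at most one. This gives at most $aW_0$.

(iii) After the first emission $P(\tau)\le M(\tau)$. The rest of $\Phi''$ is then a sum of delta functions at $K=t_j$, one for each running maximum $t_j$. Each is multiplied by the time $\ell_j$ for which $t_j$ remains the maximum. The emission at $t_j=K$ has weight $a\,d\tau_j$, and the stretch before it has weight at most one. The subsequent continuations with $\ell_j>\ell$ have weight at most $W_0(a(y-\tau_j-\ell),R)$. This part contributes at most
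\[
a^2\int_0^yd\tau_j\int_0^{y-\tau_j}d\ell\;W_0(a(y-\tau_j-\ell),R)=W_2 .
\]

The second derivative, taken as a distribution, is thus a locally bounded function. Hence $H^{\rm ord}$ is continuously differentiable in $K$ and, almost everywhere,
\begin{equation}
|\partial_K^2H^{\rm ord}|\le aW_0+3W_2 . \label{curv}
\end{equation}

\medskip
Next we control the growth of the exact chain. Define
\[
Z_j(y,K)=W_j\big(ay,\,(T-K)_++\beta ay\big).
\]
These functions are non-increasing in $K$, and $Z_j\ge W_j$. Since $\beta>1$, the last inequality in (\ref{W}) applies to them. It gives
\begin{equation}
Z_j(K'+\delta)\le e^{\delta_-}Z_j(K),\qquad Z_j(K'+\delta)-Z_j(K')\le(e^{\delta_-}-1)\,Z_{j+1}(K). \label{shift}
\end{equation}
Using (\ref{shift}) and (\ref{c1}), and then (\ref{W}), we find for every $P\le T$
\begin{align}
a\int_P^Tdt\,\langle Z_j(K'+\delta)\rangle-a(K-P)_+Z_j(K)
&\le a\int_{\min(K,T)}^Tdt\,Z_j(t)+a\beta Z_{j+1}(K)\nonumber\\
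&\le\partial_yZ_j(K). \label{super}
\end{align}

Let $\Delta(\tau)$ be the form factor for no emission up to time $\tau$. Integrating the derivative of $\Delta(\tau)Z_j(y-\tau,K)$ with the help of (\ref{super}) gives
\[
Z_j(y,K)\ge\Delta(\tau)Z_j(y-\tau,K)+a\int_0^\tau\!d\tau_1\,\Delta(\tau_1)\int_{P-\tau_1}^T\!dt\,\langle Z_j(y-\tau_1,K'+\delta)\rangle .
\]
We iterate this and discard the non-negative remainder. If $U_\tau[f]$ denotes the sum over exact continuations of duration $\tau$, weighted by $f$ at the final value of $K$, the result is
\begin{equation}
U_\tau[Z_j(y-\tau,\cdot)]\le Z_j(y,K). \label{growth}
\end{equation}

\medskip
We can now replace ordered by exact recoil one emission at a time, as in Lindeberg's replacement method. Let $H^{(m)}$ use exact recoil for the first $m$ emissions only. Then $H^{(0)}=H^{\rm ord}$, and $H^{(m)}\to H^{\rm ex}$ as $m\to\infty$. The difference $H^{(m+1)}-H^{(m)}$ consists of $m$ exact emissions followed, at some time $\tau$, by the factor
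\[
{\cal E}=a\int_P^Tdt\,\big\langle H^{\rm ord}(y-\tau;K'+\delta,t)-H^{\rm ord}(y-\tau;K',t)\big\rangle .
\]
Here $K$ and $P$ take their values at time $\tau$, and the earlier variables are held fixed in $O$.

The term linear in $\delta$ averages to zero. Taylor's theorem, with (\ref{curv}), (\ref{shift}) and (\ref{c2}), bounds the remainder:
\[
|{\cal E}|\le\tfrac74\zeta(3)\,a\,\big[aZ_0+3Z_2\big](y-\tau,K).
\]
Summing over $m$, integrating over $\tau$ and applying (\ref{growth}), we obtain
\begin{equation}
|H^{\rm ex}-H^{\rm ord}|\le\tfrac74\zeta(3)\,ay\,\big[aZ_0+3Z_2\big](y,K). \label{HH}
\end{equation}

It remains to integrate over the first emission, for which $k_1=q_1$ in both chains. The full chain is $a\int_{-S}^Tdt\,H(Y;t,t)$. Set
\[
\epsilon=aY,\qquad\kappa^2=\min\Big(\epsilon^2,\frac{2\epsilon}L\Big),\qquad
V_j=\int_0^LdR\,W_j(\epsilon,R)=\sum_{n\ge0}\frac{\epsilon^{n+j}L^{n+1}}{(n+1)!\,(n+j)!},
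\]
so that $F_{\rm tot}=aV_0$. Comparing term $n$ of $V_{j+2}$ with terms $n$ and $n+1$ of $V_j$ gives $V_{j+2}\le\frac12\kappa^2V_j$. The Cauchy--Schwarz inequality gives $V_{j+1}^2\le2V_jV_{j+2}$, and so $V_{j+1}\le\kappa V_j$. Consequently
\[
\int_0^LdR\,W_j(\epsilon,R+\beta\epsilon)=\sum_{m\ge0}\frac{(\beta\epsilon)^m}{m!}\,V_{j+m}\le4^{\epsilon\kappa}\,V_j .
\]

Finally choose $O$, on events with $r$ jets, to be the sign of $F_r^{\rm ex}-F_r^{\rm ord}$. Then (\ref{HH}) gives
\begin{equation}
\boxed{\;\frac1{F_{\rm tot}(Y)}\sum_{r\ge0}\big|F_r^{\rm ex}(Y)-F_r^{\rm ord}(Y)\big|
\le\frac{7\zeta(3)}4\;\epsilon\,\Big(a+\frac32\kappa^2\Big)\,4^{\epsilon\kappa}\;} \label{bound}
\end{equation}
This holds for all $a,Y,L>0$. It does not involve $\mu_R$, so it also covers (\ref{all}). Since $O$ was arbitrary, the same bound applies to the full joint distribution of the $z_i$ and $q_i$.

If $Y$, $T$ and $S$ are all of order $\as^{-1/2}$, the right-hand side is ${\cal O}(\as^{3/2})$, whereas the coherence effect (\ref{gap}) is of order one. If instead $\as Y$ is of order one, the right-hand side is ${\cal O}(\as+1/L)$. The term $\epsilon^2/L$ has the size expected from the correction $2\zeta(3)(\as/\omega)^4$ to the BFKL anomalous dimension.

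\section{Conclusions}

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}\hline
Gluons counted & Effective logarithm & Equation\\ \hline\hline
BFKL, resolved & $t$ & (\ref{webber})\\
Coherence, resolved and hard & $\Lambda(t)=t-\frac12\omega t^2+\dots$ & (\ref{main})\\
Coherence, all hard & $D_{u-2}(\xi_0)/[\sqrt a\,D_{u-1}(\xi_0)]$ & (\ref{all})\\
Coherence, resolved, hard and soft & $t$ & (\ref{joint}), $w=u$\\ \hline
\end{tabular}
\caption{The quantity that multiplies $av$ in $1/h_t$, with ordered recoil.}
\end{table}

Every case in Table~1 has the exponential form (\ref{rec}), up to the Poisson factor in the last row. The cases differ only in the effective logarithm. The leading logarithmic equivalence of~\cite{FS,W} is the first term of the series (\ref{series}). Equation (\ref{main}) sums the whole series, (\ref{nll}) gives the first correction to all orders in $\as/\omega$, and (\ref{gap}) measures the resulting distance from BFKL at any $x$. By (\ref{bound}), the solution also describes the chain with exact recoil whenever the coupling is small, $\as\ln(1/x)$ is bounded and $\ln(Q/\mu)$ is large.

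These results concern the CCFM chain at fixed coupling, with each resolved gluon counted as a jet. They give the subleading terms due to angular ordering. A complete next-to-leading QCD prediction would also need the running coupling, the finite terms of the splitting function and the splitting of emitted gluons. The bound (\ref{bound}) covers hard emissions only, and it is not informative when $\as\ln(1/x)$ and $\ln(Q/\mu)$ are both of order one. In that region the leading order results of~\cite{S,EW} remain the appropriate ones.

\end{document}
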